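\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem 4.3.2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}\newcommand{\Gm}{\mathbb G_m}\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}\newcommand{\M}{\mathcal M}\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Ext}{\mathrm{Ext}}\newcommand{\GL}{\mathrm{GL}}
\title{Quantum cohomology of moduli spaces of sheaves\\ on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{\emph{Abstract.}} A theorem of Bayer says that rational surfaces have generically semisimple big quantum cohomology. We prove the same for the moduli spaces of sheaves on them, in every positive rank. More precisely, let $H$ be an ample class on a smooth projective surface $S$ with $K_S\cdot H<0$, and let $M$ be a nonempty fine moduli space of torsion-free sheaves for which stability and semistability agree. Then $M$ has generically semisimple big quantum cohomology if and only if $S$ is rational. In that case $M$ satisfies the Virasoro conjecture.

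In section 2 the failure of semisimplicity is measured by an integer which, by Iritani's blow-up theorem, depends only on the class of a variety in the Grothendieck ring modulo $\LL-1$. Section 3 sets up a torus-equivariant Harder--Narasimhan recursion that makes sense in this quotient. In section 4 we vary the polarization and the surface until the moduli space becomes empty.

\tableofcontents

\section{Introduction}

The big quantum product deforms the cup product of a smooth complex projective variety by counts of rational curves. The varieties for which it is generically semisimple have a special place in the theory. Dubrovin \cite{Du} conjectured that among Fano varieties they are those with a full exceptional collection, and Bayer \cite{Bay} proposed to drop the Fano hypothesis. Givental \cite{Gi} and Teleman \cite{Te} showed that their Gromov--Witten invariants in all genera are determined by genus zero and satisfy the Virasoro constraints.

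Semisimplicity forces the Hodge numbers to lie on the diagonal \cite{HMT}, but this condition is not sufficient. Beyond projective spaces and Grassmannians, the known examples include del Pezzo and other rational surfaces \cite{BM,Bay}, many Fano threefolds \cite{Ci}, and toric varieties \cite{Ir1}. See \cite{LZZ} for a recent account.

Moduli spaces of sheaves on rational surfaces are natural candidates. On the plane, and more generally on rational Poisson surfaces, their cohomology is generated by tautological classes \cite{ES,Ma}. Their quantum cohomology has been studied mainly in rank one, for instance for the Hilbert square of $\PP^2$ \cite{Gr} and, equivariantly, for the Hilbert schemes of $\C^2$ \cite{OP}. We know of no semisimplicity theorem covering arbitrary rank. Three problems arise for such a moduli space $M$.
\begin{itemize}
\item[\textbf{P 1.}] Is the big quantum cohomology of $M$ generically semisimple?
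\item[\textbf{P 2.}] Do the Gromov--Witten invariants of $M$ satisfy the Virasoro conjecture?
\item[\textbf{P 3.}] Does $M$ have a full exceptional collection?
\end{itemize}
We consider polarized surfaces $(S,H)$ with $K_S\cdot H<0$, for two reasons.
\begin{itemize}
\item The inequality gives $\Ext^2(E,E)=0$ for stable $E$, so the moduli spaces are smooth.
\item It holds for all polarizations on del Pezzo and toric surfaces, and for some polarization on each rational surface.
\end{itemize}
Write $M_H(v)$ for the moduli space of Gieseker semistable sheaves with invariants $v=(r,c_1,\chi)$. Our result, with its number from the text, is the following.

\begin{main}
Let $S$ be a smooth projective surface, $H$ an ample class with $K_S\cdot H<0$, and $r\ge1$. Suppose that $M=M_H(v)$ is nonempty, consists of stable sheaves, and carries a universal sheaf. Then the big quantum cohomology of $M$ is generically semisimple if and only if $S$ is rational.
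\end{main}

Stability and the existence of a universal sheaf are automatic if $\gcd(r,c_1\cdot H,\chi)=1$. In particular the theorem covers the Hilbert schemes of points on all rational surfaces. It settles \textbf{P 1} and \textbf{P 2} for these spaces. We do not solve \textbf{P 3}, to which Dubrovin's conjecture now predicts a positive answer, and we do not treat sheaves of rank zero.

The proof computes no Gromov--Witten invariant. Its one quantum input is Iritani's blow-up theorem \cite{Ir2}. The idea of extracting additive invariants from that theorem is due to Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}, and section 2 is a numerical version of their theory of atoms. It reduces \textbf{P 1} to a statement about $[M]$ in the Grothendieck ring at $\LL=1$, where $\LL=[\mathbb A^1]$.

Wall-crossing and blow-up formulas for these moduli spaces go back to Yoshioka \cite{Yo}, and motivic versions were given by Joyce \cite{Jo2} and Mozgovoy \cite{Mo}. Identities between classes of stacks hold after inverting $\LL-1$, so they cannot simply be specialized to $\LL=1$. We replace them by identities between varieties with a torus action, which have no denominators. Reduction to a maximal torus for a similar purpose appears in Joyce's theory of virtual indecomposables \cite{Jo1}.

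\section{Tools and background: measuring the failure of semisimplicity}

In this section we attach a nonnegative integer to each smooth projective variety and show that it respects cutting and pasting. The ground field is $\C$ throughout.

\subsection{The defect and the theorem of Iritani}

Let $X$ be smooth, projective and connected. Curve classes are taken modulo torsion, and $\Lambda_X$ denotes the Novikov ring, with monomials $Q^d$. Let $\tau=(\tau_0,\tau_2,\tau')$ be coordinates on $H^0$, on $H^2$, and on the even cohomology of degree at least $4$. The big quantum product $\star$ makes $H^{\rm ev}(X)\otimes\Lambda_X[[\tau]]$ a commutative algebra over the domain $\Lambda_X[[\tau]]$. By the string, divisor and dimension axioms, its structure constants in a homogeneous basis are homogeneous series of the form
\begin{equation}\label{shape}
f=\sum_d Q^d e^{\tau_2\cdot d}f_d(\tau'),\qquad f_d\text{ a polynomial}.
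\end{equation}

\begin{definition}
Let $s(X)$ be the rank of the trace form $(a,b)\mapsto\mathrm{tr}(a\star b\star-)$ of this algebra over the fraction field. The \emph{defect} of $X$ is
\[\nu(X)=\dim H^*(X,\C)-s(X)\ \ge\ 0 .\]
For disconnected $X$ we add the defects of the components.
\end{definition}

Thus $\nu(X)=0$ exactly when $H^{\rm odd}(X)=0$ and the trace form is nondegenerate, that is, when the big quantum cohomology is generically semisimple.

Let $i\colon Z\hookrightarrow X$ be smooth and connected of codimension $c\ge2$, with normal bundle $N$. Let $\pi\colon\tilde X\to X$ be the blow-up, with exceptional divisor $D$. Put $\mathbb F=\C((q^{-1/(2c-2)}))$, and let $B$ be the Novikov ring of $X$ with coefficients in $\mathbb F$. Send the Novikov monomials of $\tilde X$ and of $Z$ to $B$ by
\[Q^d\mapsto Q^{\pi_*d}q^{-D\cdot d}\qquad\text{and}\qquad Q^d\mapsto Q^{i_*d}q^{-c_1(N)\cdot d/(c-1)} .\]

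\begin{theorem}[{\cite[thm.~1.1, cor.~1.2 and thm.~5.18]{Ir2}}]\label{iritani}
There is a parity-preserving formal change of variables
\[H^*(\tilde X)\to H^*(X)\oplus H^*(Z)^{\oplus(c-1)},\qquad\tilde\tau\mapsto(\tau,\varsigma_1,\dots,\varsigma_{c-1}),\]
with coefficients in $B$, whose differential is an isomorphism of algebras
\[(H^*(\tilde X),\star_{\tilde\tau})\simeq(H^*(X),\star_\tau)\times\prod_{j=1}^{c-1}(H^*(Z),\star_{\varsigma_j}).\]
\end{theorem}

The series $\tau$ and $\varsigma_j$ need not vanish at $\tilde\tau=0$. They are substituted into the structure constants written in the form \eqref{shape}.

\begin{proposition}\label{blowup}
One has $\nu(\tilde X)=\nu(X)+(c-1)\nu(Z)$.
\end{proposition}
\begin{proof}
The total Betti number satisfies this formula, so we must prove it for $s$. Set the odd variables to zero and take even parts in theorem \ref{iritani}. The rank of the trace form is additive in products of algebras. It remains to check that the substitutions kill no nonzero minor $f$ of a trace form. Such a minor has the form \eqref{shape}.

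For $\tilde X$ this holds because $d\mapsto(\pi_*d,D\cdot d)$ is injective. For $Z$ write $\varsigma_j=a+u$, where $a=\varsigma_j(0)$. The Jacobian is invertible, so the components of $u$ are part of a coordinate system of $B[[\tilde\tau]]$ over $B$. Among the classes $i_*d$ with $f_d\ne0$ choose one, $\delta$, of least degree for an ample class on $X$. After substitution, the coefficient of $Q^\delta$ is a finite sum
\[\sum_{i_*d=\delta}\gamma_d\,e^{u_2\cdot d}f_d(a'|_{Q=0}+u'),\qquad\gamma_d\in\mathbb F^\times .\]
It is nonzero, since exponentials of distinct linear forms are linearly independent over the polynomials. The same argument, with $i$ the identity, applies to $X$.
\end{proof}

\subsection{Passing to the Grothendieck ring}

\begin{lemma}\label{bundle}
If $N$ is a vector bundle of rank $c\ge1$ on a smooth projective variety $Z$, then $\nu(\PP(N))=c\,\nu(Z)$.
\end{lemma}
\begin{proof}
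Assume $c\ge2$. In $Y=\PP(N\oplus\OO)\times\PP^1$ the zero section gives subvarieties $Z\times\{0\}\subset X=Z\times\PP^1$, of codimensions $c+1$ and $c$. The blow-up of the product of their ideals can be obtained in two ways. One may blow up $Z\times\{0\}$ and then the strict transform of $X$, which is isomorphic to $X$. Or one may blow up $X$ and then the preimage of $Z\times\{0\}$, which is $\PP(N)$ and has codimension $2$. Hence
\[\nu(Y)+c\,\nu(Z)+(c-1)\nu(X)=\nu(Y)+(c-1)\nu(X)+\nu(\PP(N)).\qedhere\]
\end{proof}

Put
\[R=K_0(\mathrm{Var}_\C)\otimes\Q\,/\,(\LL-1).\]
An element of $R$ is \emph{scalar} if it lies in the subring $\Q\cdot1$. We write $x\equiv y$ if $x-y$ is scalar.

\begin{theorem}\label{criterion}
A smooth projective variety whose class in $R$ is scalar has generically semisimple big quantum cohomology.
\end{theorem}
\begin{proof}
By Bittner \cite{Bi}, the group $K_0(\mathrm{Var}_\C)$ is generated by the connected smooth projective varieties, subject to the relations $[\tilde X]-[D]=[X]-[Z]$ for blow-ups with smooth centre. Proposition \ref{blowup} and lemma \ref{bundle} show that $\nu$ respects these relations. Since $\nu(X\times\PP^1)=2\nu(X)$, the resulting homomorphism satisfies $\nu(\LL x)=\nu(x)$ for all $x$. It therefore induces a $\Q$-linear map $R\to\Q$, and this map sends $1$ to $\nu(\mathrm{pt})=0$.
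\end{proof}

\section{Framing techniques}

The class of a moduli stack has a pole at $\LL=1$. In this section we construct a substitute $J\in R$. For a fine moduli space it is the class of that space, and unstable strata contribute to it only through sheaves of smaller rank.

\subsection{Varieties with a torus action}

For a torus $T$, let $K^T$ be the Grothendieck ring of $T$-varieties, with the scissor relations only. An equivariant morphism which is bijective on closed points gives an equality of classes. We may therefore work with constructible sets and algebraic spaces of finite type, and stratify whenever convenient.

By the generic slice theorem \cite[prop.~4.10]{Th} and noetherian induction, every $T$-variety is a finite disjoint union of pieces $U\times T/T'$, with $U$ affine and acted on trivially.

\begin{lemma}\label{trivial}
Let $W$ be an equivariant vector bundle on a $T$-variety $X$, and $W_0$ a representation of $T$. Suppose that $W_x\simeq W_0$ as representations of the stabilizer $T_x$ for every $x$. Then $W$ is equivariantly trivial with fibre $W_0$ over the pieces of an invariant stratification. In particular $[W]=[X][W_0]$ in $K^T$.
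\end{lemma}
\begin{proof}
An equivariant bundle on $U\times T/T'$ is a bundle on $U$ graded by the characters of $T'$. Stratify $U$ so that the graded pieces become trivial.
\end{proof}

Call an element of $K^T$ \emph{cellular with $e$ cells} if it is a sum of $e$ classes of representations. Let $X^{\rm fr}\subset X$ be the locus of trivial stabilizers, and define
\[j\colon K^T\to R,\qquad j(X)=[X^{\rm fr}/T].\]
This map is linear over the classes of varieties with trivial action. For a subgroup $T'\subset T$ and a representation $W_0$ we have
\begin{equation}\label{integer}
j(T/T'\times W_0)\in\mathbb Z,\qquad j(T\times W_0)=1 .
\end{equation}
Indeed, cut $W_0$ according to which weight coordinates vanish. Then $T/T'\times W_0$ becomes a union of tori on which $T$ acts by translations. The free quotients are again tori, and the class of a torus in $R$ is $0$ or $1$. The second formula says that $[W_0]=1$ in $R$.

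\subsection{The invariant $J$}

\begin{definition}
An \emph{additive family} $\A$ is a class of torsion-free sheaves on a projective surface, closed under isomorphisms, direct sums and direct summands, together with a \emph{type} map to an abelian group. The type must be additive, be constructible in flat families, and determine $(r,c_1,\chi)$. The sheaves of each type $\gamma$ must form a bounded constructible set $\A(\gamma)$.

A \emph{framing} of $\A(\gamma)$ is a faithful $\C$-linear functor $V$ from the members of $\A(\gamma)$ and their summands to vector spaces. We require that $\dim V(E)$ depend only on the type of $E$, and that $V$ turn flat families into vector bundles after stratification.
\end{definition}

Except in subsection 4.2, the type is just $(r,c_1,\chi)$. The basic framing is $V_L(E)=H^0(E\otimes L)$, where $L$ is so ample that all the sheaves $E\otimes L$ are globally generated and have no higher cohomology.

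Let $n=\dim V(E)$ for $E\in\A(\gamma)$. Pairs consisting of such an $E$ and a basis of $V(E)$ have no automorphisms, so they form a space $\Fr(\gamma)$ of finite type. For $V_L$ it is a constructible subset of a Quot scheme. Rescaling the basis vectors gives an action of $\Gm^n$ which factors through $T=\Gm^n/\text{scalars}$. Put
\[Y(\gamma)=\Fr(\gamma)^{\rm fr}/T,\qquad J(\A(\gamma),V)=\frac{[Y(\gamma)]}{n!}\in R .\]
The same formula defines $J(\mathcal S,V_L)$ for any bounded constructible set $\mathcal S$ of sheaves with fixed invariants, and this is additive in $\mathcal S$.

Suppose that $\mathcal S$ consists of simple sheaves and has a fine moduli space $M$. Then $T$ acts freely, and the quotient is a Zariski locally trivial $\GL_n/\Gm^n$-bundle over $M$. By the Bruhat decomposition, $\GL_n/\Gm^n$ is cellular with $n!$ cells for the left action of the diagonal torus. Hence
\begin{equation}\label{fine}
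J(\mathcal S,V)=[M].
\end{equation}

We say that $\A$ is \emph{scalar in rank $r$} if $J(\A(\gamma),V)$ is scalar for all types $\gamma$ of rank $r$ and all framings $V$.

The stabilizers in $\Fr(\gamma)$ are easy to describe. The endomorphisms of $E$ which are diagonal in the given basis form a unital subalgebra of $\C^n$. This subalgebra consists of the functions constant on the blocks $I_1,\dots,I_k$ of a partition of $\{1,\dots,n\}$. Its idempotents split $E$, with its basis, into summands of certain types $\gamma_1,\dots,\gamma_k$, each with trivial stabilizer. Write $\lambda$ for the partition together with these types. We obtain a finite stratification
\begin{equation}\label{strata}
\Fr(\gamma)=\bigsqcup_\lambda\Fr_\lambda,\qquad
[\Fr_\lambda]=\Big[\prod_i\Fr(\gamma_i)^{\rm fr}\Big]=[T/T_\lambda]\prod_i[Y(\gamma_i)].
\end{equation}
Here $T_\lambda=\Gm^k/\text{scalars}$ is the stabilizer of each point of $\Fr_\lambda$. The last equality holds because torsors under a torus are Zariski locally trivial.

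\begin{lemma}\label{fibration}
Suppose that $\A$ is scalar in ranks $<r$ and that $\gamma$ has rank $r$. Let $W\to\Fr(\gamma)$ be a $T$-morphism such that the preimage of each $\Fr_\lambda$ has class $[\Fr_\lambda]f_\lambda$, with $f_\lambda$ cellular with $e$ cells. Then $j(W)\equiv e\,[Y(\gamma)]$.
\end{lemma}
\begin{proof}
By \eqref{integer} and \eqref{strata}, the stratum $\lambda$ contributes an integer multiple of $\prod_i[Y(\gamma_i)]$. If $k\ge2$, all $\gamma_i$ have rank $<r$ and the product is scalar. The stratum with $k=1$ contributes $e\,[Y(\gamma)]$.
\end{proof}

\begin{proposition}\label{framing}
Suppose that $\A$ is scalar in ranks $<r$ and that $\gamma$ has rank $r$. Then $J(\A(\gamma),V)\equiv J(\A(\gamma),V')$ for any two framings.
\end{proposition}
\begin{proof}
Let $n$ and $n'$ be their dimensions. Let $W\to\Fr(\gamma)$ parametrize in addition an ordered decomposition of $V'(E)$ into lines. On $\Fr_\lambda$ the stabilizer in $\Gm^n$ acts on $V'(E)$ with multiplicities determined by $\lambda$. By lemma \ref{trivial}, $W$ is piecewise equivariantly trivial over $\Fr_\lambda$, with fibre $\GL_{n'}/\Gm^{n'}$. Lemma \ref{fibration} gives
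\[j(W)\equiv n!\,n'!\,J(\A(\gamma),V).\]
But $W^{\rm fr}/T$ parametrizes sheaves $E$ with decompositions of both $V(E)$ and $V'(E)$ into lines, such that only scalar automorphisms preserve all the lines. This description is symmetric in $V$ and $V'$.
\end{proof}

When proposition \ref{framing} applies, we omit the framing from congruences.

\subsection{Harder--Narasimhan strata}

\begin{proposition}\label{hn}
Let $\A_1,\dots,\A_k$ be additive families on a smooth projective surface, all scalar in ranks $<r$. Let $v_i$ be types of rank $<r$, and assume that
\[\Ext^2(G_l,G_i)=0\qquad\text{for }i<l,\ G_i\in\A_i(v_i),\ G_l\in\A_l(v_l).\]
Let $\mathcal S$ be the set of sheaves with a filtration $0=E_0\subset\dots\subset E_k=E$ such that $E_i/E_{i-1}\in\A_i(v_i)$. If this filtration is always unique, then $J(\mathcal S,V_L)$ is scalar for sufficiently ample $L$.
\end{proposition}
\begin{proof}
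Choose $L$ so that $V=V_L$ frames every $\A_i(v_i)$. Then $V$ is exact and faithful on all iterated extensions that occur. Let $X$ be the space of sheaves in $\mathcal S$ with a basis of $V(E)$. The subspaces $V(E_i)$ define a $\GL_n$-equivariant map from $X$ to a partial flag variety.

A Schubert cell is a free orbit of a unipotent group $U_w$ normalized by $T$. Its preimage is therefore $U_w\times X_w$, where $X_w$ is the fibre over a coordinate flag. As a $T$-variety, $U_w$ is a representation. Passing to the quotients $G_i=E_i/E_{i-1}$ gives a $T$-morphism
\[X_w\to\prod_i\Fr(v_i).\]

This morphism is a tower of equivariant vector bundles. To recover $E_l$ with its basis from $E_{l-1}$ and $G_l$ with theirs, one must give an extension together with a linear splitting of $V(E_l)\to V(G_l)$. These data are classified by the degree zero cohomology of
\[\mathrm{Cone}\big(R\Hom(G_l,E_{l-1})\to\Hom(V(G_l),V(E_{l-1}))\big).\]
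The cone has no other cohomology, because $V$ is faithful and $\Ext^2(G_l,E_{l-1})=0$. In families it is thus a vector bundle.

Restrict the tower to a product $P$ of strata \eqref{strata}, with stabilizer $T_P$. At any point $x$ of the base of the $l$-th bundle we have $T_x\subset T_P$. The character of the fibre as a $T_x$-module is
\[\sum_{i<l}\Big([\Hom(V(G_l),V(G_i))]-[R\Hom(G_l,G_i)]\Big).\]
This is the restriction of the character of $T_P$ on the fibre at the corresponding split point. Its multiplicities are determined by dimensions of framings and Euler pairings of the summands, so they depend only on $P$. Extend this representation of $T_P$ to $T$ and apply lemma \ref{trivial} at each step of the tower.

It follows that the preimage of $P$ in $U_w\times X_w$ has class $[P][W_0]$ for a representation $W_0$. By \eqref{integer} and \eqref{strata}, $j(X)$ is an integral combination of products of classes $[Y(\gamma)]$ with $\gamma$ of rank $<r$. These are scalar.
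\end{proof}

\section{Wall-crossing and blow-up techniques}

We now show that, up to terms of smaller rank, the property of being scalar survives changes of the polarization and blow-ups of the surface. These two operations suffice to make the set of semistable sheaves empty.

Call a rational ample class $H$ on $S$ \emph{admissible} if $K_S\cdot H<0$. For nef $H$, let $\M_H(v)$ be the set of torsion-free $\mu_H$-semistable sheaves with invariants $v$. For ample $H$, the semistable sheaves of any fixed slope form an additive family. We call $\M_H$ scalar in rank $r$ if all these families are. If $H$ is admissible and $G,G'$ are $\mu_H$-semistable with $\mu_H(G)\ge\mu_H(G')$, then
\begin{equation}\label{ext}
\Ext^2(G',G)=\Hom(G,G'\otimes K_S)^\vee=0 .
\end{equation}

\subsection{Changing the polarization}

We recall the description of walls from \cite[section 4.C]{HL}. Let $H_t$ be a segment with rational endpoints whose interior consists of ample classes, and let $E$ be torsion-free with invariants $v$. The values of $t$ for which $E$ is $\mu_{H_t}$-semistable form a closed interval, possibly empty. If an endpoint $t_0$ of this interval is interior to the segment, there is an integral class $\xi$ with
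\begin{equation}\label{wall}
\xi\cdot H_{t_0}=0,\qquad \xi\cdot H_t\text{ nonconstant in }t,\qquad 0<-\xi^2\le b(v),
\end{equation}
where $b(v)$ depends only on $v$.

Indeed, by Grothendieck's lemma \cite[lemma 1.7.9]{HL}, the saturated subsheaves which destabilize $E$ at a fixed rational parameter just beyond $t_0$ have finitely many classes. One of them, $E'$, has the same slope as $E$ at $t_0$. Take $\xi=r\,c_1(E')-\mathrm{rk}(E')\,c_1(E)$. The bound follows from the Bogomolov inequality and the Hodge index theorem \cite[thm.~4.C.3]{HL}.

On a compact segment with $H_t^2>0$, only finitely many $\xi$ satisfy \eqref{wall}. The corresponding parameters are rational, and we call them the \emph{walls for $v$}.

\begin{proposition}\label{polarization}
Suppose that $\M_H$ is scalar in ranks $<r$ for all admissible $H$ on $S$. Let $v$ have rank $r$ and let $H_1$ be admissible. Let $H_0$ be a rational nef class such that $H_0^2>0$, $K_S\cdot H_0<0$, and $\M_{H_0}(v)$ is bounded. Then, for sufficiently ample $L$,
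\[J(\M_{H_0}(v),V_L)\equiv J(\M_{H_1}(v),V_L).\]
\end{proposition}
\begin{proof}
Put $H_t=(1-t)H_0+tH_1$, and abbreviate to $\M_t$ and $\mu_t$. The set $\M_t(v)$ is constant between consecutive walls. So it suffices to compare $\M_{t_0}(v)$ with $\M_t(v)$, where $t_0$ is a wall or an endpoint and $t$ is a nearby rational parameter on a given side.

Fix a rational $t_1\in(0,1)$ on that side. Consider the saturated subsheaves $E'\subset E$ with $E\in\M_{t_0}(v)$ and $\mu_{t_1}(E')\ge\mu_{t_1}(E)$. By boundedness and Grothendieck's lemma they have finitely many classes. They include all saturated subsheaves which destabilize at a parameter between $t_0$ and $t_1$. For $t$ close to $t_0$, only those with $\mu_{t_0}(E')=\mu_{t_0}(E)$ can destabilize.

Hence the $\mu_t$-Harder--Narasimhan factors of members of $\M_{t_0}(v)$ have the same $\mu_{t_0}$-slope as $v$, and their classes $w$ lie in a finite set independent of $t$. Take $t$ closer to $t_0$ than any other wall for these classes. Then $\M_t(w)\subset\M_{t_0}(w)$, so every iterated extension of such factors is $\mu_{t_0}$-semistable.

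Thus $\M_{t_0}(v)$ is the disjoint union of $\M_t(v)$ and finitely many entire unstable Harder--Narasimhan strata for $H_t$. By \eqref{ext} and proposition \ref{hn}, these strata contribute scalars.
\end{proof}

\begin{lemma}\label{empty}
Let $S\to\PP^1$ have general fibre $f\simeq\PP^1$, and suppose that $r$ does not divide $c_1\cdot f$. Then $\M_H(r,c_1,\chi)$ is empty for some admissible $H$.
\end{lemma}
\begin{proof}
Let $A$ be ample and $H_t=A+tf$. Since $K_S\cdot f=-2$, this class is admissible for large rational $t$. If $\xi$ satisfies \eqref{wall}, then $\xi\cdot f\ne0$. The Cauchy--Schwarz inequality on the negative definite space $H_{t_0}^\perp$ gives
\[1\le(\xi\cdot f)^2\le b(v)\,\frac{(A\cdot f)^2}{A^2+2t_0\,A\cdot f},\]
so $t_0$ is bounded above. A sheaf which is semistable for one $t$ beyond this bound is semistable for all larger $t$, hence $\mu_f$-semistable.

But the generic fibre is $\PP^1$ over $\C(\PP^1)$, by Tsen's theorem. On it the sheaf splits into line bundles whose degrees are not all equal. A summand of largest degree extends to a $\mu_f$-destabilizing subsheaf.
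\end{proof}

\subsection{Modifications at a point}

Fix $p\in S$, with ideal sheaf $\mathfrak m$. Let $\pi\colon\tilde S\to S$ be either the blow-up of $p$, with exceptional curve $C$, or the identity. In the second case we put $C=0$ and allow only $k=0$ below.

Let $E$ be torsion-free of rank $r$ and locally free at $p$. A \emph{modification of $E$ of type $(k,m)$} is a torsion-free sheaf $F$ on $\tilde S$, identified with $E$ over $S\setminus\{p\}$, such that
\[c_1(F)=\pi^*c_1(E)+kC,\qquad\chi(F)=\chi(E)-m .\]

\begin{lemma}\label{local}
There are an integer $N$ and a projective variety $\Omega_{k,m}$ with an action of $\GL_r(\OO_S/\mathfrak m^N)$, with the following properties.
\begin{itemize}
\item[(a)] A trivialization of $E/\mathfrak m^NE$ identifies the modifications of type $(k,m)$ with the points of $\Omega_{k,m}$, compatibly with families.
\item[(b)] The class of $\Omega_{k,m}$ is cellular for the diagonal torus of $\GL_r(\C)$.
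\item[(c)] For each $k$ there is a least $m$ with $\Omega_{k,m}\ne\emptyset$.
\end{itemize}
\end{lemma}
\begin{proof}
Each modification lies between $\mathfrak m^a\pi^*E$ and $\pi^*E(aC)$ for some $a$. For fixed $a$, such modifications form a projective Quot scheme which depends only on $E/\mathfrak m^{2a}E$. After choosing formal coordinates we may therefore take $S=\PP^2$, $p=0\in\C^2$ and $E=\OO^r$.

We use the following facts from \cite[sections 2 and 3]{NY1} and \cite[section 3]{NY2}. Torsion-free sheaves on $\PP^2$, or on its blow-up at $0$, with given invariants and a trivialization along the line at infinity have a smooth quasi-projective fine moduli space $\mathcal N$. It is empty if the discriminant is negative. The torus $\Gm^2\times\Gm^r$ acts on it with finitely many fixed points. There is an equivariant projective morphism from $\mathcal N$ to an Uhlenbeck space, an affine cone which the dilations of $\C^2$ contract to its vertex. The fibre over the vertex consists of the sheaves which are trivial away from $\pi^{-1}(0)$, that is, of the modifications of $\OO^r$.

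The images of our Quot schemes form an increasing sequence of closed subsets covering this fibre. As $\C$ is uncountable, one value of $a$ suffices. Let $\Omega_{k,m}$ be the corresponding reduced Quot scheme and let $N=2a$. This proves (a).

Choose a generic one-parameter subgroup of $\Gm^2\times\Gm^r$ which contracts the cone as $t\to0$. The fibre over the vertex is then the set of points of $\mathcal N$ having a limit as $t\to\infty$. By \cite{BB} it is a finite disjoint union of cells, each equivariantly isomorphic to a representation. The map from $\Omega_{k,m}$ to this fibre is equivariant and bijective, which gives (b).

Finally, $\OO(kC)\oplus\OO^{r-1}$ is a modification, and the discriminant bounds $m$ from below. This proves (c).
\end{proof}

\begin{proposition}\label{modification}
Let $H$ be admissible on $S$, and suppose that $\M_H$ is scalar in ranks $<r$. Let $\pi$ be the blow-up of $p$, and fix $c_1$ and $k$. The sets $\M_{\pi^*H}(r,\pi^*c_1+kC,\chi)$ are bounded, and the following are equivalent:
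\begin{itemize}
\item[(i)] $J(\M_H(r,c_1,\chi))\equiv0$ for all $\chi$;
\item[(ii)] $J(\M_{\pi^*H}(r,\pi^*c_1+kC,\chi),V_L)\equiv0$ for all $\chi$, with $L$ sufficiently ample depending on $\chi$.
\end{itemize}
\end{proposition}
\begin{proof}
We treat the blow-up and the identity simultaneously. Let $\M^\circ\subset\M_H$ consist of the sheaves which are locally free at $p$. A torsion-free sheaf $F$ on $\tilde S$ is a modification of a unique sheaf $F^\natural$, obtained from $\pi_*F$ by taking the double dual near $p$. Saturated subsheaves of $F$ and $F^\natural$ correspond and have equal slopes. So $F$ is $\mu_{\pi^*H}$-semistable if and only if $F^\natural\in\M^\circ$.

Refine the type of $F$ by recording also the invariants $v$ of $F^\natural$. This gives additive families $\mathcal W$, with pieces $\mathcal W(v,k,m)$, and
\[\M_{\pi^*H}(r,\pi^*c_1+kC,\chi)=\bigsqcup_m\mathcal W\big((r,c_1,\chi+m),k,m\big).\]
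The union is finite: lemma \ref{local}(c) bounds $m$ below, and the Bogomolov inequality on $S$ bounds it above. Each piece is bounded and constructible by lemma \ref{local}(a).

Assume for the moment that $\M^\circ$ and $\mathcal W$ are scalar in ranks $<r$. If $V$ frames $\M^\circ(v)$, then $F\mapsto V(F^\natural)$ frames $\mathcal W(v,k,m)$. The frame space of the latter is a bundle over that of the former, with fibre $\Omega_{k,m}$.

Over a stratum $\Fr_\lambda$, lemma \ref{trivial} trivializes the bundle of fibres $E/\mathfrak mE$, piecewise and equivariantly. On affine invariant pieces the trivializing sections lift equivariantly to $E/\mathfrak m^NE$, and they trivialize it by Nakayama's lemma. So the $\Omega_{k,m}$-bundle is piecewise a product, with the torus acting on the fibre through diagonal matrices. Let $e_{k,m}$ be the number of cells of $\Omega_{k,m}$. Lemma \ref{fibration} and proposition \ref{framing} give
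\begin{equation}\label{piece}
J(\mathcal W(v,k,m))\equiv e_{k,m}\,J(\M^\circ(v))
\end{equation}
for arbitrary framings on the two sides. Summing over $m$, we obtain
\begin{equation}\label{triangle}
J(\M_{\pi^*H}(r,\pi^*c_1+kC,\chi),V_L)\equiv\sum_m e_{k,m}\,J(\M^\circ(r,c_1,\chi+m)).
\end{equation}

The coefficient for the least $m$ is a positive integer, and $\M^\circ(r,c_1,\chi)$ is empty for large $\chi$. By descending induction on $\chi$, the left side of \eqref{triangle} is scalar for all $\chi$ if and only if $J(\M^\circ(r,c_1,\chi))$ is scalar for all $\chi$. The latter condition does not involve $\pi$ or $k$. Applying this to the identity and to the blow-up proves that (i) and (ii) are equivalent.

It remains to justify the assumption, which we do by induction on the rank. Let $r'<r$, and suppose that $\M^\circ$ and $\mathcal W$ are scalar in ranks $<r'$. The preceding argument then applies in rank $r'$. Since $\M_H$ is scalar in that rank, the case $\pi=\mathrm{id}$ shows that $\M^\circ$ is too. By \eqref{piece}, so is $\mathcal W$, for both choices of $\pi$.
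\end{proof}

\subsection{The theorem on rational surfaces}

\begin{theorem}\label{scalar}
For every rational surface $S$ and every admissible $H$, the families $\M_H$ are scalar in all ranks.
\end{theorem}
\begin{proof}
We use induction on $r$, for all pairs $(S,H)$ at once. In rank one the moduli spaces are the Hilbert schemes of points of $S$. Since $[S]=1+\rho(S)\LL+\LL^2$, their classes are polynomials in $\LL$ by \cite{Go}. The claim follows from \eqref{fine}.

Let $r\ge2$. Say that $(S,c_1)$ is \emph{good} if $J(\M_H(r,c_1,\chi))\equiv0$ for all $\chi$. By proposition \ref{polarization} this does not depend on the admissible class $H$.

The blow-up $\tilde S$ of a point again has an admissible class, namely $\pi^*H-\varepsilon C$ for small $\varepsilon>0$. Apply proposition \ref{modification}, and then proposition \ref{polarization} on $\tilde S$ with $H_0=\pi^*H$. For every integer $k$ we find
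\begin{equation}\label{good}
(S,c_1)\text{ is good}\iff(\tilde S,\pi^*c_1+kC)\text{ is good}.
\end{equation}

Choose a birational map $S\dashrightarrow\PP^2$ and a point $p$ at which it is a local isomorphism. Pull back the pencil of lines through the image of $p$. Blowing up $p$, and then the remaining base points, gives a surface $S'$ with a fibration $S'\to\PP^1$ whose general fibre $f$ is a smooth rational curve. The exceptional curve $C$ over $p$ satisfies $C\cdot f=1$.

Denote the pull-back of $c_1$ to $S'$ by the same symbol. As $r\ge2$, there is $k\in\{0,1\}$ such that $r$ does not divide $(c_1+kC)\cdot f$. Lemma \ref{empty} and proposition \ref{polarization}, applied for each $\chi$, show that $(S',c_1+kC)$ is good. Repeated use of \eqref{good} shows that $(S,c_1)$ is good.
\end{proof}

\begin{theorem}\label{mainthm}
Let $S$ be a smooth projective surface, $H$ an ample class with $K_S\cdot H<0$, and $r\ge1$. Suppose that $M=M_H(v)$ is nonempty, consists of stable sheaves, and carries a universal sheaf. Then the big quantum cohomology of $M$ is generically semisimple if and only if $S$ is rational.
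\end{theorem}
\begin{proof}
The space $M$ is projective, and it is smooth by \eqref{ext}.

Let $S$ be rational. The Gieseker semistable sheaves with a given reduced Hilbert polynomial form an additive family. Write $\mathcal G_H(w)$ for its pieces. The set $\M_H(w)$ is the disjoint union of $\mathcal G_H(w)$ and finitely many entire unstable Harder--Narasimhan strata for Gieseker stability, namely those whose factors all have the slope of $w$. By \eqref{ext}, proposition \ref{hn}, theorem \ref{scalar} and induction on the rank,
\[J(\mathcal G_H(w))\equiv J(\M_H(w))\equiv0\]
for all $w$. For $w=v$ the left side is $[M]$, by \eqref{fine}. Theorem \ref{criterion} now gives semisimplicity.

Let $S$ be irrational. Its plurigenera vanish because $K_S\cdot H<0$, so $h^1(\OO_S)>0$ by Castelnuovo's criterion. Tensoring with $\mathrm{Pic}^0(S)$ shows that the determinant maps each component of $M$ onto a translate of this abelian variety. Hence $H^1(M,\C)\ne0$, which excludes semisimplicity, even that of the even part \cite{HMT}.
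\end{proof}

The results of Givental \cite{Gi} and Teleman \cite{Te} recalled in the introduction now apply.

\begin{corollary}
Let $S$ be rational and $M$ as in theorem \ref{mainthm}. The Gromov--Witten invariants of $M$ in all genera are determined by those of genus zero, and they satisfy the Virasoro conjecture.
\end{corollary}

\end{document}
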